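\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}

\title{Regular perfect path double covers of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2.}}

\begin{document}

\begin{abstract}
A conjecture of Bondy from 1990 states that every $k$-regular graph has a family of paths of length $k$ such that each edge lies in exactly two of the paths and each vertex is an end of exactly two of them. We prove this for all large graphs of linear degree. We also show that if such a graph is connected, then the paths can be chosen to form a single closed walk, unless $k$ is even and the graph is bipartite, in which case this is impossible. We derive these results from two decomposition theorems for paths with prescribed ends and lengths, which in turn rely on Hamilton decompositions of robust outexpanders.
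\end{abstract}

\maketitle

\section{Introduction}

Many graphs which cannot be decomposed into paths of a given kind have such a decomposition once every edge is doubled. In this paper we study a longstanding conjecture of this type, which asks for a double cover of a regular graph by paths of equal length.

\subsection{Perfect path double covers}

A \emph{perfect path double cover} (PPDC) of a graph $G$ is a family of paths such that every edge of $G$ lies in exactly two of them and every vertex occurs exactly twice as an end. Bondy \cite{B} introduced this notion in connection with cycle double covers. He conjectured that every graph has a PPDC, and this was proved by Li \cite{Li}. A PPDC of a $k$-regular graph consists of $|G|$ paths of average length $k$. It is \emph{regular} if all its paths have length $k$.

\begin{conj}[Bondy \cite{B}]\label{conj}
Every regular graph has a regular PPDC.
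\end{conj}

Bondy \cite{B} verified this for cubic graphs, and Heinrich, Hor\'ak, Wallis and Yu \cite{HHWY} for $4$-regular graphs. Kouider and Lonc \cite{KL} proved it for bipartite graphs of even degree $k$ and girth at least $(k+3)/2$. For odd $k$, one obtains a regular PPDC by taking two copies of a decomposition into paths of length $k$. Such a decomposition need not exist, but Favaron, Genest and Kouider \cite{FGK} conjectured that it does whenever there is a perfect matching. More recently, Montgomery, M\"uyesser, Pokrovskiy and Sudakov \cite{MMPS} showed that all but $o(kn)$ edges of a $k$-regular graph on $n$ vertices can be decomposed into paths of length $(1-o(1))k$.

The \emph{associated graph} of a PPDC is the $2$-regular multigraph on $V(G)$ which has an edge between the two ends of each path. A PPDC is \emph{Eulerian} if its associated graph is a single cycle. Covers which are both Eulerian and regular were studied by Seyffarth and Wang \cite{SW}. Our main result confirms Conjecture~\ref{conj} for dense graphs and determines which of these graphs have such a cover.

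\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is an $n_0$ such that every $k$-regular graph $G$ on $n\ge n_0$ vertices with $k\ge\alpha n$ satisfies the following.
\begin{itemize}
\item[(i)] $G$ has a regular PPDC.
\item[(ii)] If $G$ is connected, then $G$ has an Eulerian regular PPDC if and only if $k$ is odd or $G$ is not bipartite.
\end{itemize}
\end{theorem}

The condition in (ii) is necessary, as a path of even length in a bipartite graph has both ends in the same class. Our proof does not cover the case $k=o(n)$ of Conjecture~\ref{conj}, which remains open.

\subsection{Paths with prescribed ends}

Theorem~\ref{thm:main} makes no assumption on expansion, and there may be very little freedom in how the paths cross a sparse cut. For example, if $G$ consists of copies of $K_k$ joined by a perfect matching, then every path must contain exactly one matching edge. We therefore first decide how the paths move between the well-connected parts of $G$. It then remains to decompose each part into paths with prescribed ends and lengths. Theorems~\ref{thm:sparse} and~\ref{thm:clique} provide these decompositions.

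Both theorems use the Hamilton decomposition theorem of K\"uhn and Osthus \cite{KO}, and the first also uses its bipartite analogue due to Granet \cite{Gr}. We apply these as Glock, K\"uhn and Osthus \cite{GKO} did for quasirandom graphs: a few long paths are removed to equalise the degrees, and an auxiliary vertex turns Hamilton cycles into paths. Joining linear forests through a reserved random graph is a method used for instance in \cite{FLS,GGKO}, and covering all edges outside a chosen vertex set is familiar from iterative absorption \cite{BKLO}.

After fixing notation in Section~\ref{sec:notation}, we collect our tools in Section~\ref{sec:tools}. The two decomposition theorems are proved in Section~\ref{sec:paths}, and Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:covers}.

\section{Notation}\label{sec:notation}

Graphs are finite and simple. Multigraphs have no loops and at most two edges between any two vertices, and their degrees count multiplicities. We write $2\Gamma$ for the multigraph obtained by doubling every edge of a graph $\Gamma$, and $d(v,S)$ for the number of neighbours of $v$ in $S$. The length of a path is its number of edges. A \emph{linear forest} is a vertex-disjoint union of paths.

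The \emph{sides} of a connected bipartite graph are its two vertex classes, and each is \emph{opposite} to the other. A connected non-bipartite graph has a single side, namely its vertex set, which is opposite to itself. The side opposite to $S$ is denoted by $S^*$.

The constants in a hierarchy $a\ll b\ll c$ are positive and are chosen from right to left. The implicit constant in $O(a)$ or $O(\sqrt a)$ may depend on the constants to the right of $a$. We write $x=y\pm z$ for $|x-y|\le z$, and omit rounding where it is irrelevant. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. We use the inequalities of Chernoff and Azuma (see \cite{JLR}) without giving routine calculations.

\section{Tools and preliminary results}\label{sec:tools}

\subsection{Linked graphs}

Let $\Gamma$ be a connected graph on $n$ vertices. An integer $j$ is \emph{admissible} for vertices $u,v$ if $\Gamma$ is not bipartite, or if $j$ has the parity of the $u$--$v$ paths. We say that $\Gamma$ is \emph{$\nu$-linked through} $U\subseteq V(\Gamma)$ if there is an integer $2\le\ell\le1/\nu$ such that, for all distinct $u,v\in V(\Gamma)$ and all admissible $j\in\{\ell,\ell+1\}$, at least $\nu n^{j-1}$ paths of length $j$ join $u$ to $v$ and have their interior in $U$. In particular, every vertex has at least $\nu n$ neighbours in $U$. If $U=V(\Gamma)$, we call $\Gamma$ \emph{$\nu$-linked}.

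We will use the following observation frequently, often without reference.

\begin{prop}\label{prop:inherit}
Let $1/n\ll\gamma,\nu'\ll\nu,p$ and let $\Gamma$ be a graph on $n$ vertices which is $\nu$-linked through $U$.
\begin{itemize}
\item[(i)] If we delete at most $\gamma n$ vertices from $\Gamma$ or from $U$, and at most $\gamma n$ edges at each vertex, then this property still holds with $\nu/2$ in place of $\nu$.
\item[(ii)] Form $\Gamma'\subseteq\Gamma$ and $U'\subseteq U$ by keeping edges and vertices independently, each with probability at least $p$. With probability $1-e^{-\Omega(n)}$, $\Gamma'$ is $\nu'$-linked through $U'$.
\end{itemize}
\end{prop}

Indeed, the deletions in (i) destroy $O(\gamma)n^{j-1}$ of the paths in question, and (ii) follows by applying Azuma's inequality to their number. By conditioning, (ii) also holds if $U'$ consists of a uniformly random subset of given linear size from each side.

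\begin{lemma}\label{lem:link}
Let $1/n\ll\gamma\ll\nu,\alpha$, let $\Gamma$ be a graph on $n$ vertices and let $|X|\le n/\alpha$. For each $x\in X$, suppose that $\Gamma$ is $\nu$-linked through $U_x$, and that we are given some pairs of distinct vertices, each with an admissible length of at least $1/\nu$, such that these lengths sum to at most $\gamma n$. Suppose that no vertex lies in more than $\gamma n$ pairs altogether. Then all pairs can be joined by edge-disjoint paths of the given lengths such that
\begin{itemize}
\item[(i)] the interiors of the paths for $x$ are disjoint, lie in $U_x$ and avoid all pairs of $x$;
\item[(ii)] every vertex lies on at most $2\sqrt\gamma n$ paths.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the paths one at a time. Avoid the edges used so far and the vertices already used for $x$. Also avoid the at most $\sqrt\gamma n/\alpha$ vertices which are already interior to $\sqrt\gamma n$ paths. By Proposition~\ref{prop:inherit}(i), we can choose all but the last $\ell$ edges of the current path greedily and then complete it.
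\end{proof}

The next lemma is a version of the partitions of dense regular graphs found by K\"uhn, Lo, Osthus and Staden \cite{KLOS} and by Gruslys and Letzter \cite{GL}. We prove the form that we need.

\begin{lemma}\label{lem:structure}
Let $\alpha>0$, let $f\colon(0,1]\to(0,1]$ be non-decreasing and let $n$ be sufficiently large. Let $G$ be a $k$-regular graph on $n$ vertices with $k\ge\alpha n$. Then there are $\gamma,\beta,\nu$ with $1/n\le f(\gamma)$, $\gamma\le f(\beta)$, $\beta\le f(\nu)$ and $\nu\le f(\alpha)$, a partition of $V(G)$ into \emph{blocks}, and vertex-disjoint subgraphs called \emph{cores}, such that the following hold.
\begin{itemize}
\item[(i)] Each core is $\nu$-linked, has minimum degree at least $(1-\gamma)k$, and contains all edges of $G$ between $S$ and $S^*$ for each of its sides $S$.
\item[(ii)] The set $V_0$ of vertices outside the cores has size at most $\gamma n$.
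\item[(iii)] Each core lies in a block. Each block contains a core and induces a $\beta n$-edge-connected graph.
\item[(iv)] At most $\gamma n$ edges join different blocks, and their ends lie in $V_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L:=\lceil2/\alpha\rceil$ and choose $\rho_1\ll\dots\ll\rho_{L+1}\ll\alpha$. A \emph{pattern} is a family of disjoint vertex sets, each of size at least $k/2$, with an involution $S\mapsto S^*$. An edge is \emph{bad} unless it joins some $S$ to $S^*$. Let $j\le L$ be maximal such that some pattern with $j$ sets has at most $\rho_jn^2$ bad edges. (The pattern $\{V(G)\}$ has none.) Put $\rho:=\rho_j$ and $\lambda:=\rho_{j+1}^2$. Remove from this pattern the at most $2\sqrt\rho n$ vertices which lie in more than $\sqrt\rho n$ bad edges. For each $S$, the graph $\Gamma$ formed by the edges between $S$ and $S^*$ now has minimum degree at least $k-3\sqrt\rho n$.

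For $X\subseteq S$, let $X'$ be the set of vertices with at least $\lambda n$ $\Gamma$-neighbours in $X$. We claim that $|X'|\ge|X|+\lambda n$ whenever $|X|,|S\sm X|\ge k/2$. Suppose not. In $\Gamma$, at most $\lambda n^2$ edges go from $X$ to $S^*\sm X'$, and so by counting degrees at most $3\lambda n^2$ go from $S\sm X$ to $X'$. Split $S$ and $S^*$ according to membership of $X$ and $X'$. If $S\ne S^*$, pair $X$ with $X'$ and $S\sm X$ with $S^*\sm X'$. If $S=S^*$, pair $X\sm X'$ with $X'\sm X$ and each of the other two sets with itself. There are now at most $5\lambda n^2$ bad edges. If a set has fewer than $k/2$ vertices, then its partner has at most $20\lambda n/\alpha$ vertices, and hence so does the set itself. Discard all such pairs. Both $X$ and $S\sm X$ contain a surviving set, so we obtain a pattern contradicting the choice of $j$.

For $u\in V(\Gamma)$, let $X_1:=N_\Gamma(u)$ and $X_{i+1}:=X_i'$. Within $1/\lambda$ steps, $X_i$ misses fewer than $k/2$ vertices of its side, and every later set is a whole side. Each vertex of $X_i$ is reached from $u$ by at least $(\lambda n)^{i-1}$ walks of length $i$. Hence $\Gamma$ is $2\nu$-linked for some $\nu$ depending only on $\lambda$.

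Choose $\rho\ll\beta_0\ll\dots\ll\beta_L\ll\nu$ and start with the trivial partition of $V(G)$. In step $i\ge1$, if some part induces a graph with an edge cut of size less than $\beta_in$, then split this part along the cut. Otherwise stop. All parts have at least $k/2$ vertices, so we stop in some step $i\le L$. The final parts are the blocks. At most $2\beta_{i-1}n$ edges join different blocks, so each $\Gamma$ lies in one block by Proposition~\ref{prop:inherit}(i). Delete the ends of these edges from the graphs $\Gamma$ to obtain the cores, and take $\beta:=\beta_i$ and $\gamma:=\sqrt{\beta_{i-1}}$.
\end{proof}

\subsection{Robust expansion}

Let $D$ be a digraph on $n$ vertices. It is a \emph{robust $(\xi,\tau)$-outexpander} if for every vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\xi n$ vertices have at least $\xi n$ inneighbours in $S$. A bipartite digraph with two classes of size $n$ is a \emph{bipartite robust $(\xi,\tau)$-outexpander} if the same holds for all such sets $S$ which lie in one class.

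\begin{theorem}\label{thm:known}
Let $1/n\ll\xi\le\tau\ll\delta$ and let $D$ be a digraph on $n$ vertices whose in- and outdegrees are all at least $\delta n$.
\begin{itemize}
\item[(i)] \textup{(K\"uhn, Osthus, Treglown \cite{KOT})} If $D$ is a robust $(\xi,\tau)$-outexpander, then $D$ has a Hamilton cycle.
\item[(ii)] \textup{(K\"uhn, Osthus \cite{KO}; Granet \cite{Gr})} If $D$ is regular and is a robust or bipartite robust $(\xi,\tau)$-outexpander, then $D$ decomposes into Hamilton cycles.
\item[(iii)] \textup{(See \cite[Lemma~3.3]{GKO})} If at least $\delta|S||T|$ arcs go from $S$ to $T$ for all disjoint sets $S,T$ of size at least $\tau n$, then $D$ has a Hamilton cycle.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:ham}
Let $1/n\ll\xi\ll\nu$ and let $\Gamma$ be a $\nu$-linked graph on $n$ vertices.
\begin{itemize}
\item[(i)] Suppose that $\Delta(\Gamma)-\delta(\Gamma)\le\xi n$ and that $|S|=|S^*|$ for a side $S$. Then any distinct $a\in S$ and $b\in S^*$ are joined by a Hamilton path.
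\item[(ii)] Let $T\subseteq V(\Gamma)$. Let $H\supseteq2\Gamma$ be a multigraph on $V(\Gamma)$ with degree $2|T|-2$ on $T$ and $2|T|$ elsewhere. If $\Gamma$ is bipartite, assume that $H$ is bipartite with classes $A\supseteq T$ and $B$, where $|A|=|B|+1$. Then $H$ decomposes into $|T|$ Hamilton paths such that each vertex of $T$ is the first vertex of one path and the last vertex of another.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\xi\ll\tau\ll\nu$. Consider a digraph $D$ on at most $n+1$ vertices which contains both orientations of every edge of $\Gamma$, and whose in- and outdegrees all differ by at most $\xi n$. If $\Gamma$ is bipartite, assume that $D$ is bipartite and balanced. We first show that $D$ is a (bipartite) robust $(\xi,\tau)$-outexpander.

Suppose that $X$ violates the definition, and let $X'$ be the set of vertices with the required number of inneighbours in $X$. Only $O(\xi)n^2$ arcs go from $X$ to the complement of $X'$. By counting degrees, the same holds for the arcs from the complement of $X$ to $X'$. Every path of even length in $\Gamma$ from $X$ to its complement has a subpath $vv'v''$ with $v\in X$ and $v''\notin X$, and so uses the edge underlying one of these arcs. But for some even $j\le1+1/\nu$ there are at least $\tau^2\nu n^{j+1}/10$ such paths of length $j$, and only $O(\xi)n^{j+1}$ of them use such an edge, a contradiction.

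For (i), let $D$ consist of both orientations of $\Gamma$. If $\Gamma$ is not bipartite, replace $a,b$ by one vertex with the outneighbours of $a$ and the inneighbours of $b$, and apply Theorem~\ref{thm:known}(i). If $\Gamma$ is bipartite, then expansion and Hall's theorem give a perfect matching of $\Gamma-\{a,b\}$. Add $ab$ to it. Define a digraph on $S$ with an arc $vv'$ whenever $v\neq v'$ and $v$ is adjacent to the partner of $v'$. This is a robust outexpander. A Hamilton cycle in it yields a Hamilton cycle of $\Gamma+ab$ through $ab$.

For (ii), orient parallel edges of $H$ in opposite directions. The other edges form a graph with even degrees, and we give it an Eulerian orientation. Add a new vertex with arcs to and from every vertex of $T$. The resulting digraph is $|T|$-regular, so Theorem~\ref{thm:known}(ii) applies. Now delete the new vertex.
\end{proof}

\subsection{Assignments and linear forests}

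We will need the following result on list edge colourings, which holds for arbitrary edge multiplicities.

\begin{theorem}[Borodin, Kostochka, Woodall \cite{BKW}]\label{thm:BKW}
If every edge $uv$ of a bipartite multigraph has a list of at least $\max\{d(u),d(v)\}$ colours, then there is a proper edge colouring from these lists.
\end{theorem}

\begin{lemma}\label{lem:matrix}
Let $t_x\le t$ for $x\in X$ and $\mu_v\le\mu$ for $v\in V$ be non-negative integers with $\sum t_x=\sum\mu_v=s$. Let $B_x\subseteq V$ be sets of size at most $b$ such that each $v\in V$ lies in at most $c$ of them. If $s>(t+b)\mu+(\mu+c)t$, then there are sets $M_x\subseteq V\sm B_x$ with $|M_x|=t_x$ such that each $v$ lies in exactly $\mu_v$ of them.
\end{lemma}

\begin{proof}
Give the cell $(x,v)$ capacity $0$ if $v\in B_x$ and capacity $1$ otherwise. Among all non-negative integer matrices with row sums $t_x$ and column sums $\mu_v$, choose one with least total excess over the capacities. Call a cell \emph{open} if it has capacity $1$ and entry $0$. Suppose that $(x,v)$ exceeds its capacity. At most $t+b$ cells in row $x$ and at most $\mu+c$ cells in column $v$ are not open. So there is a positive entry $(x',v')$ such that $(x,v')$ and $(x',v)$ are open. Increasing these two entries by one, and decreasing $(x,v)$ and $(x',v')$ by one, reduces the excess, a contradiction.
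\end{proof}

Alon \cite{A} proved that every graph of maximum degree $\Delta$ decomposes into $(1/2+o(1))\Delta$ linear forests as $\Delta\to\infty$. We deduce a version in which the forests need not be spanning.

\begin{lemma}\label{lem:forests}
Let $1/n\ll\gamma\ll\eta\ll\alpha$ and $q\le2n$. Let $H$ be a multigraph on $n$ vertices with all degrees in $[\alpha n,2q]$. Let $B_1,\dots,B_q$ be vertex sets of size at most $\gamma n$ such that each vertex lies in at most $\gamma n$ of them. Let $U_1,\dots,U_M$, where $M:=\lceil\sqrt n\rceil$, be independent random sets, each containing every $v$ independently with probability $p_v:=(1-\eta^2)d_H(v)/(2q)$. Then a.a.s.\ there are edge-disjoint linear forests $L_1,\dots,L_q$ in $H$ such that
\begin{itemize}
\item[(i)] $L_x$ lies in $U_i\sm B_x$ for some $i$, and has $e(H)/q\pm\eta n$ edges and at most $\eta n$ leaves;
\item[(ii)] every vertex is a leaf of at most $\eta n$ forests and lies in at most $\eta n$ uncovered edges.
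\end{itemize}
\end{lemma}

\begin{proof}
A.a.s.\ every $U_i$ has size $(1-\eta^2)e(H)/q+o(n)$, and every pair $u,v$ lies in $(1+o(1))p_up_vM$ of the sets. Assign each edge to a uniformly random $U_i$ containing its ends, and discard parallel edges which are assigned to the same set. For any $v$ and $i$, we expect to discard only a bounded number of edges at $v$ from $U_i$. So a.a.s.\ we obtain graphs $H_i$ on $U_i$ in which all degrees are $(1+o(1))D$, where $D:=2q/((1-\eta^2)M)$.

Decompose each $H_i$ into $(1/2+o(1))D$ linear forests. Every $v\in U_i$ has degree two in all but $o(D)$ of these. Altogether there are $(1+o(1))q/(1-\eta^2)$ forests, and all but $o(n)$ of them have degree two at all but $o(n)$ vertices of their set $U_i$. Keep $q$ forests with this property, thus discarding at most $2\eta^2q$. Number them at random, and delete $B_x$ from the $x$th forest to obtain $L_x$. Each edge is deleted with probability $O(\gamma)$. By Azuma's inequality for random permutations, a.a.s.\ each vertex loses $O(\gamma)n$ edges. This gives (i) and (ii).
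\end{proof}

\section{Path decompositions}\label{sec:paths}

Let $H$ be a multigraph on $n$ vertices. A \emph{demand} $x$ consists of distinct vertices $a_x,b_x$, a set $F_x\subseteq V(H)\sm\{a_x,b_x\}$ and a length $m_x$. A family $X$ of demands is \emph{realisable} if $H$ decomposes into paths $P_x$, $x\in X$, such that $P_x$ joins $a_x$ to $b_x$, avoids $F_x$ and has length $m_x$.

Let $e_X(v)$ be the number of $x$ with $v\in\{a_x,b_x\}$. We say that $X$ \emph{fits} $H$ if $\sum m_x=e(H)$ and $d_H(v)+e_X(v)$ is even for all $v$. We call $X$ \emph{$\gamma$-sparse} if $|F_x|\le\gamma n$ for all $x$ and each vertex lies in at most $\gamma n$ of the sets $F_x\cup\{a_x,b_x\}$. A subfamily is \emph{clean} if its sets $F_x$ are empty and its vertices $b_x$ are distinct.

Our first theorem concerns paths which miss a constant proportion of the vertices.

\begin{theorem}\label{thm:sparse}
Let $1/n\ll\gamma\ll\eps,\nu,\alpha$ and $\alpha n\le k\le(1-\eps)n$. Let $\Gamma$ be a $\nu$-linked graph on $n$ vertices with $\Delta(\Gamma)\le k$, and let $H\subseteq2\Gamma$ be spanning with $\delta(H)\ge2(1-\gamma)k$. Suppose that $X$ is $\gamma$-sparse, fits $H$ and has a clean subfamily of size $\eps n$. If every $m_x$ is admissible for $a_x,b_x$ and satisfies $(1-\gamma)k\le m_x\le k$, then $X$ is realisable.
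\end{theorem}

We split $X$ into three families. The paths for $X_0$ cover most of $H$. Those for $X_1$ cover what is left outside a set $Z$ and equalise the degrees inside $Z$. Those for $X_2$ come from Lemma~\ref{lem:ham}(ii). That lemma does not tell us which ends are paired, so we send all paths for $X_2$ through one vertex, where they can be re-paired.

\begin{proof}
Choose $\gamma\ll\eta\ll\xi\ll\rho\ll\theta\ll\sigma\ll\zeta\ll\eps,\nu,\alpha$. Note that $|X|=n\pm O(\gamma)n$, and that the double edges of $H$ form a $(\nu/2)$-linked graph $\Gamma'$. If $\Gamma$ is bipartite, then its sides have size $n/2\pm O(\gamma)n$. Let $A$ be a side containing at least half of the clean vertices $b_x$.

Fix an even $z$ with $(1-3\gamma)k\le z\le(1-2\gamma)k$. Let $Z$ be a random set of $z+1$ vertices, of which $z/2+1$ lie in $A$ if $\Gamma$ is bipartite, and let $Y:=V(H)\sm Z$. Form edge-disjoint random subgraphs of $\Gamma'$ as follows. Each edge inside $Z$ goes to $\Gamma_1$ with probability $\zeta$, each edge between $Y$ and $Z$ goes to $\Gamma_2$ with probability $\theta$, and each edge goes to $\Gamma_3$ with probability $\rho$. A.a.s.\ all degrees into $Y$ and $Z$ in all these graphs are within $\gamma n$ of their expectations, $\Gamma_1$ is $\nu_1$-linked as a graph on $Z$, and $\Gamma_3$ is $\nu_3$-linked through $Y$, where $\sigma\ll\nu_1$ and $\xi\ll\nu_3$. With probability bounded away from zero, at least $\zeta^{1/4}n$ clean demands are \emph{good}, meaning that $a_x\in Y$ and $b_x\in Z\cap A$. Fix an outcome with all these properties.

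Let $H_0$ be obtained from $H$ by removing $2\Gamma_1,2\Gamma_2,2\Gamma_3$. Put $q:=\lceil e(H_0)/((1-\xi)k)\rceil$ and $g:=|X|-q$. Then $g=2e(\Gamma_1)/k\pm O(\theta)n$, so $\zeta^2n\le g\le2\zeta n$. Every vertex has at least $\eps k/5$ $H_0$-neighbours in $Y$. So there are $h\in Y$ and $g$ good demands $x$ with $a_x\ne h$ and $hb_x\in E(H_0)$. Split these demands into $X_1$ and $X_2$, where $|X_1|=\sigma n$, and let $X_0$ consist of the other $q$ demands. Let $T_i:=\{b_x:x\in X_i\}$ for $i=1,2$, and $T:=T_1\cup T_2$. For $x\in X_2$, choose distinct $H_0$-neighbours $y_x\in Y\sm\{a_x\}$ of $h$, and remove one copy of each of $y_xh$ and $hb_x$ from $H_0$. For $x\in X_1$, let $b_x'$ be the predecessor of $b_x$ in a fixed cyclic order of $T_1$.

\step{1}{The paths for $X_0$}
Apply Lemma~\ref{lem:forests} to $H_0$ and the sets $F_x\cup\{a_x,b_x\}$, $x\in X_0$. Since $p_v\le k/q\le1-\eps/2$, we may assume that $\Gamma_3$ is $\nu_3'$-linked through the complement of each $U_i$, where $\xi\ll\nu_3'$. The forest $L_x$ has at most $\eta n$ non-trivial components, and $m_x-e(L_x)=\xi k\pm2\eta n$. So a single application of Lemma~\ref{lem:link} to $\Gamma_3$ achieves the following.
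\begin{itemize}
\item For $x\in X_0$, we join $a_x$, the non-trivial components of $L_x$ and $b_x$ into a path $P_x$ of length $m_x$ avoiding $F_x$. The connecting paths have admissible lengths with the right sum because $m_x$ is admissible.
\item For $x\in X_1$, we find a path $Q_x$ of length $m_x-z$ from $a_x$ to $b'_x$ with interior in $Y$.
\item For $x\in X_2$, we find a path $Q_x$ of length $m_x-z-2$ from $a_x$ to $y_x$ inside $Y\sm\{h\}$.
\end{itemize}
Let $H'$ be obtained from $H$ by removing all these paths and the edges $y_xh,hb_x$ set aside above. Then $e(H')=gz$ and all degrees of $H'$ are even. Moreover, $H'$ consists of $2\Gamma_1$, $2\Gamma_2$ and a multigraph of maximum degree $O(\rho)n$.

\step{2}{The paths for $X_1$}
Extend each edge of $H'[Y]$ at both ends by unused edges of $2\Gamma_2$, to a path of length three. At each $y\in Y$ a large even number of edges remains, and we pair these into paths of length two. Every vertex lies in $O(\theta)n$ of these short paths and in $O(\sqrt\xi)n$ of the paths $Q_x$. As $\theta\ll\sigma$, we can greedily distribute the short paths among $X_1$, so that each $x$ receives at most $\sqrt\theta n$ of them, and these are disjoint from each other, from $Q_x$ and from $b_x$. Let $Y_x$ be the set of their vertices in $Y$.

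For $v\in Z$, put $\mu_v:=g-d_{H'}(v)/2-\mathbf 1_T(v)$. These integers differ by $O(\rho)n$. For each side $S$ we have $\sum_{v\in S}(d_{H'}(v)/2+\mathbf 1_T(v))=g|Z\cap S|$, and thus
\[
\sum_{v\in Z\cap S}\mu_v=\sum_{y\in Y\cap S}d_{H'}(y)/2=\sum_{x\in X_1}|Y_x\cap S|.
\]
This sum lies between $\zeta\theta n^2$ and $O(\theta)n^2$, so $0\le\mu_v=O(\theta)n$. Apply Lemma~\ref{lem:matrix} on each side, with $t,b=O(\sqrt\theta)n$ and $\mu,c=O(\theta)n$. We obtain sets $M_x\subseteq Z$ which avoid $b_x,b_x'$ and the short paths of $x$, such that $|M_x\cap S|=|Y_x\cap S|$ for each side $S$ and each $v\in Z$ lies in $\mu_v$ of them.

For each $x\in X_1$ in turn, we extend $Q_x$ by a path from $b'_x$ to $b_x$ with vertex set $(Z\sm M_x)\cup Y_x$. To find it, start at $b_x'$ and link the short paths of $x$ by paths of bounded length in $\Gamma_1-M_x-b_x$, ending at a vertex of $Z\cap A^*$. Then finish with Lemma~\ref{lem:ham}(i). This is possible using new edges only, since we delete at most $2\sigma n$ edges at each vertex and $O(\sqrt\theta)n$ vertices from $\Gamma_1$. In the bipartite case the remaining graph is balanced, by the choice of $M_x$. The resulting path has length $m_x$.

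\step{3}{The paths for $X_2$}
The remaining edges lie in $Z$. By the definition of $\mu_v$, their degrees are $2|T_2|-2$ on $T_2$ and $2|T_2|$ elsewhere. They include both copies of every unused edge of $\Gamma_1$, so Lemma~\ref{lem:ham}(ii) decomposes them into Hamilton paths of $Z$. For $x\in X_2$, consider the Hamilton path whose last vertex is $b_x$, and let $b$ be its first vertex. Let $P_x$ consist of $Q_x$, the edges $y_xh$ and $hb$, and this Hamilton path. This completes the decomposition.
\end{proof}

In an almost complete multigraph some paths may have to be spanning, and there are further necessary conditions. Define
\begin{equation}\label{eq:tmu}
t_x:=n-|F_x|-m_x-1,\qquad \mu_v:=|\{x\in X:v\notin F_x\}|-\frac{d_H(v)+e_X(v)}2.
\end{equation}
So $P_x$ must miss $t_x$ vertices outside $F_x$, and $v$ must be missed by $\mu_v$ of the paths which are allowed to contain it. If $X$ fits $H$, then $\sum t_x=\sum\mu_v$.

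\begin{theorem}\label{thm:clique}
Let $1/n\ll\gamma\ll\beta$ and let $H$ be a multigraph on $n$ vertices with $\delta(H)\ge2(1-\gamma)n$. Suppose that $X$ is $\gamma$-sparse, fits $H$ and has a clean subfamily of size $\beta n$. Suppose that $m_x\ge(1-\gamma)n$ and $t_x,\mu_v\ge0$ for all $x$ and $v$, and that one of the following holds.
\begin{itemize}
\item[(a)] $t_x=0$ for all $x$.
\item[(b)] For some $\mu\ge1$, we have $t_x+|F_x|\le\mu/\beta$ for all $x$, and $\mu_v\ge\mu$ for all but at most $\gamma n$ vertices $v$.
\end{itemize}
Then $X$ is realisable.
\end{theorem}

\begin{proof}
Choose $\gamma\ll\eta\ll\theta\ll\zeta\ll\beta$. Note that $|X|=n\pm2\gamma n$, $t_x\le\gamma n$ and $\mu_v\le3\gamma n$. Let $Y$ be a random set of $n/100$ vertices and $Z:=V(H)\sm Y$. By Chebyshev's inequality, we can fix $Y$ and subfamilies $X_1',X_2'$ of the clean family, each of size $2\zeta n$, such that $a_x,b_x\in Y$ for $x\in X_1'$, while $a_x\in Y$ and $b_x\in Z$ for $x\in X_2'$.

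We first choose sets $M_x$ of size $t_x$, avoiding $F_x\cup\{a_x,b_x\}$, such that each $v$ lies in $\mu_v$ of them and $M_x\subseteq Y$ for $x\in X_1'\cup X_2'$. In case (a) they are empty. In case (b), choose the sets for $X_1'\cup X_2'$ greedily. Their total size is at most $4\zeta n\mu/\beta$, so at most $4\zeta n/\beta+\gamma n$ vertices become unavailable. The other sets have total size at least $\mu n/2$, so they exist by Lemma~\ref{lem:matrix}. Put $S_x:=V(H)\sm(F_x\cup M_x)$. This will be the vertex set of $P_x$. We have
\begin{equation}\label{eq:deg}
d_H(v)=2|\{x:v\in S_x\}|-e_X(v)\qquad\text{for all }v.
\end{equation}

Let $R$ contain each edge of $H$ independently with probability $\theta$. We may assume that all degrees into $Y$ and $Z$, and all edge counts between sets of linear size, are as expected up to a factor $1\pm\gamma$. We assume the same for the double edges of $H-R$.

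Fix $h\in Y$. Choose a family $X_2$ of $\zeta n$ demands $x\in X_2'$ such that $h\in S_x\sm\{a_x\}$ and $hb_x\in E(H-R)$, and set these edges $hb_x$ aside. For $x\in X_2$, successively choose edge-disjoint paths $Q_x$ in $H-R$ from $a_x$ to $h$ with vertex set $S_x\cap Y$. They exist since the available graph always has minimum degree at least $2|Y|/3$. Let $\Gamma_1$ be a random subgraph of the graph of double edges of $(H-R)[Z]$, with all degrees $\zeta n\pm O(\gamma)n$. We may assume that $\Gamma_1$ is $\zeta^4$-linked and has density at least $\zeta/2$ between any two disjoint sets of size at least $\sqrt\theta n$.

Let $H_0$ be obtained from $H$ by removing $R$, $2\Gamma_1$, the paths $Q_x$ and the edges $hb_x$. All its degrees are $2(1-\theta-\zeta)n\pm O(\gamma)n$. Put $q:=\lceil\Delta(H_0)/2\rceil$. Partition $X\sm X_2$ into $X_0$ and $X_1$, where $|X_0|=q$ and $X_1\subseteq X_1'$. Then $|X_1|=\theta n\pm O(\gamma)n$.

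\step{1}{The paths for $X_0$}
Lemma~\ref{lem:forests} gives linear forests $L_x\subseteq H_0[S_x\sm\{a_x,b_x\}]$ for $x\in X_0$. Extend $L_x+a_xb_x$ to a cycle on $S_x$ by adding \emph{fake} edges. Each cycle has at most $2\eta n$ fake edges, and each vertex lies in at most $2\eta n$ fake edges altogether. We remove the fake edges one at a time, using rotations as in \cite{P}. Call a vertex \emph{busy} if the edges at it have been changed at least $\sqrt\eta n$ times. There are always $O(\sqrt\eta)n$ busy vertices.

Let $v_1\dots v_m$ be the current cycle for $x$, where $v_mv_1$ is fake. Consider only those indices $3\le i\le m-2$ for which none of $v_{i-1},v_i,v_{i+1}$ is busy or lies in $\{a_x,b_x\}$. For at least $\theta n/2$ of them, $v_1v_i$ is an unused edge of $R$, and the same holds for $v_mv_i$. So there are sets $I$ and $J$ of $\theta n/5$ such indices, for $v_1$ and $v_m$ respectively, with $\max I<\min J$ or $\max J<\min I$.

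In the first case, choose an unused edge $v_{i-1}v_{j+1}$ of $R$ with $i\in I$ and $j\in J$, and delete $v_{i-1}v_i$ and $v_jv_{j+1}$. In the second case, choose an unused edge $v_{i-1}v_{j-1}$ of $R$, and delete $v_{i-1}v_i$ and $v_{j-1}v_j$. In both cases, delete $v_mv_1$ and add $v_1v_i$, $v_mv_j$ and the chosen edge. This gives a cycle on $S_x$ with fewer fake edges. At the end, delete the auxiliary edge $a_xb_x$ to obtain $P_x$.

The edges at any one vertex are changed at most $2\sqrt\eta n$ times. So the unused edges outside $R\cup2\Gamma_1$ have maximum degree $O(\sqrt\eta)n$. In particular, every vertex sends at most $\theta n/40$ unused edges to $Y$.

\step{2}{The paths for $X_1$}
For $x\in X_1$ and $y\in Y$, let $r_x(y)\in\{0,1,2\}$ be the degree which $y$ must have in $P_x$. By \eqref{eq:deg}, there are exactly $\sum_{x\in X_1}r_x(y)$ unused edges at $y$. Also $r_x(y)=2$ for all but $O(\gamma)n$ demands $x$. Greedily give the unused edges inside $Y$ a proper colouring with colour set $X_1$, using $x$ only between vertices with $r_x=2$. Reduce the values $r_x(y)$ accordingly.

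Now split each $y\in Y$ into two vertices, with lists $\{x:r_x(y)\ge1\}$ and $\{x:r_x(y)=2\}$. Share the unused edges from $y$ to $Z$ between them so that the degree of each equals the size of its list. These sizes are at least $\theta n/2$, whereas the degrees in $Z$ are at most $\theta n/40$. So by Theorem~\ref{thm:BKW} these edges can be properly coloured from the lists.

The edges of colour $x$ now have the required degrees in $Y$, and degree at most one in $Z$. They form two edges $a_xz$ and $b_xz'$, together with disjoint paths of length two or three with ends in $Z$. Let $N_x$ be the matching on $Z$ consisting of $zz'$ and the pairs of ends of these paths. To complete $P_x$, it suffices to extend $N_x$ to a Hamilton cycle on $Z$ by unused edges of $\Gamma_1$.

We do this for each $x\in X_1$ in turn, so at most $3\theta n$ edges of $\Gamma_1$ at any vertex are already used. Orient $N_x$ at random, and contract each arc $uv$ to a vertex with the inneighbours of $u$ and the outneighbours of $v$. Here unused edges of $\Gamma_1$ may be traversed in either direction. A.a.s.\ all in- and outdegrees of the resulting digraph are at least $\zeta n/4$. So Theorem~\ref{thm:known}(iii) gives the desired cycle.

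\step{3}{The paths for $X_2$}
By \eqref{eq:deg}, the remaining edges satisfy the conditions of Lemma~\ref{lem:ham}(ii) on $Z$, with $T:=\{b_x:x\in X_2\}$. If the Hamilton path ending at $b_x$ starts at $b$, then we let $P_x$ consist of $Q_x$, the edge $hb$ and this path.
\end{proof}

\section{Path double covers}\label{sec:covers}

We now prove Theorem~\ref{thm:main}. Within each block, we cut the doubled edges outside the cores into short pieces and distribute these among the future paths. We next settle the parities, the ends and the lengths of the gaps between the pieces. All gaps but one in each path are filled greedily, and the remaining gaps are filled by the results of Section~\ref{sec:paths}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:structure} and choose further constants so that
\[
1/n\ll\gamma\ll\gamma_1\ll\gamma_2\ll\eps\ll\beta\ll\nu\ll\alpha.
\]
The cores have at most $2/\alpha$ sides in total. Call the vertices of $V_0$ \emph{exceptional}. For $w\in V_0$, let $S_w$ be a side maximising $d(w,S_w)$. Then $d(w,S_w)\ge\alpha k/3$ and $S_w$ lies in the block of $w$. A core is \emph{small} if it has at most $(1+\eps)k$ vertices. Small cores are not bipartite. A block is \emph{simple} if it has only one core and this core is small.

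Call an edge between two blocks a \emph{link}. For each link $e$ and each end $u$ of $e$, choose a neighbour $u_e\in S_u$ of $u$, such that all chosen vertices are distinct. For every block $W$ we will construct a PPDC of $G[W]$ with the following property. For each link $e$ with an end $u\in W$ there is a separate \emph{special} path, which has length $k-1$ and starts with $u_eu$, and all other paths have length $k$. Note that these lengths sum to $2e(G[W])$.

This suffices for (i). Indeed, let $e=uv$ be a link, with special paths $u_euP$ and $v_evP'$. Replace these by $u_euvP'$ and $v_evuP$, which are paths of length $k$ since $u$ and $v$ lie in different blocks. We call this \emph{splicing}.

We refer to the $|W|$ paths under construction as \emph{routes}. Steps 1--3 are carried out for every block $W$ which is not simple. Let $\Gamma_1,\dots,\Gamma_r$ be its cores and let $C_i:=V(\Gamma_i)$.

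\step{1}{Pieces}
A side $S$ is \emph{heavy} for $w\in W\cap V_0$ if $d(w,S)\ge\gamma_1n$. An edge of $G[W]$ is \emph{light} if it lies in no core and does not join an exceptional vertex to one of its heavy sides. A \emph{stub} $wS$ stands for an edge from $w$ to a vertex of $S$ which will be specified later. We form the following paths, called \emph{pieces}.
\begin{itemize}
\item[(a)] For each light edge, take two copies of it, extended by a stub $wS_w$ at each exceptional end $w$.
\item[(b)] For each heavy side $S\ne S_w$ of $w$, take $2\lfloor\alpha d(w,S)/100\rfloor$ pieces consisting of stubs $wS$ and $wS_w$.
\item[(c)] For each $w$, take two pieces consisting of a single stub $wS_w$.
\item[(d)] For each heavy side $S$ of $w$, take as many pieces consisting of two stubs $wS$ as are needed to bring the number of stubs $wS$ up to $2d(w,S)$.
\end{itemize}
For each link $e$ at $u\in W$, take a separate piece of type (d) with stubs $uS_u$, replace one stub by the edge $uu_e$, and call this piece \emph{special}. The other pieces of type (d) are \emph{plain}. Special pieces and pieces of type (c) are \emph{initial}. They will start their routes, at $u_e$ and at $w$ respectively. A route is special if it receives a special piece.

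Each exceptional $w$ lies in $d_{G[W]}(w)+1\le k+1$ pieces, of which at most $k/20$ are not plain. For each heavy side $S$, at least $\gamma_1n/2$ plain pieces have stubs $wS$. Each core vertex will lie in at most $2\gamma n$ pieces, and there are at most $2\gamma n^2$ pieces in total.

A non-initial piece is \emph{crossing} if its ends lie in different cores. Every other piece belongs to a single core. The crossing pieces come in identical pairs. Split the cores into two non-empty groups, and put each $w$ with $S_w$. The resulting cut of $G[W]$ has at least $\beta n$ edges, so at least $\alpha\beta n/200$ crossing pairs join the groups. Hence there is a spanning tree $\mathcal T$ on the set of cores such that for each of its edges we can fix $4\beta^2n$ crossing pairs, all with ends in the same two sides and with lengths of the same parity. We call these \emph{tree pairs}.

We say that $W$ is \emph{two-sided} if all its cores are bipartite. In this case, partition $W$ into $A$ and $B$ so that opposite sides are separated and each $w$ is separated from $S_w$. Call a piece \emph{odd} if an odd number of its edges lie inside $A$ or inside $B$. Odd pieces have type (a) or (b), so they come in identical pairs. As $\mathcal T$ is a tree, we can choose the partition so that no tree pair is odd.

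\step{2}{Distributing the pieces}
Let $h_i:=|C_i|+|\{w:S_w\subseteq C_i\}|$, and create $h_i$ routes with \emph{home} $C_i$. A route is \emph{empty} if it has no piece yet. The pieces of a route will always be vertex-disjoint. Each route has a \emph{location}, initially its home. To distribute a crossing pair between $C_i$ and $C_j$, we give one copy to a route located at $C_i$ and one to a route located at $C_j$, and exchange their locations. So there are always $h_i$ routes located at $C_i$. A non-crossing piece belonging to $C_i$ may go to any route which has been located at $C_i$ at some time. However, an initial piece must go to a route with home $C_i$, and no route receives two initial pieces. We begin as follows.
\begin{itemize}
\item In each core which is not small, declare $\eps k/4$ empty routes \emph{reserved}.
\item Give the tree pairs to empty unreserved routes. These routes receive no further crossing piece. For each edge of $\mathcal T$, declare both routes of $\beta^2n$ of its pairs reserved.
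\item If $W$ is two-sided, give $\sqrt\gamma n$ pairs of odd pieces, or all of them if there are fewer, to empty unreserved routes, one piece each. Call these routes \emph{odd}.
\end{itemize}
Reserved and odd routes receive no further pieces.

Next we distribute the other crossing pairs. At a small core we choose an empty route whenever there is one. Otherwise we choose any permitted route which has fewer than $\sqrt\gamma n$ pieces and contains no specified vertex of the current piece. These restrictions exclude fewer than $k/2$ routes, so there is always a choice.

A route which never leaves a small core may need exceptional vertices in order to reach its length. The following claim provides these.

\begin{claim}
Let $C$ be a small core, and consider the routes with home $C$ which are still empty. We can give them some non-plain pieces, and promise each of them a set of exceptional vertices, such that
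\begin{itemize}
\item[(i)] each is promised at least $k+1-|C|$ vertices, or is special and is promised at least $k-|C|$ vertices;
\item[(ii)] for each $w$, the number of these routes which are promised $w$ but do not contain $w$ is at most the number of plain pieces with stubs $wC$.
\end{itemize}
\end{claim}

To prove this, let $C=C_i$, let $q>0$ be the number of these routes, and let $p$ be the number of crossing pairs with an end in $C$. Since $W$ is not simple, $p\ge4\beta^2n$. So $q=h_i-p\le k-\beta^2n$. Let $C^+$ consist of $C$ and all $w$ with $S_w=C$ which have no neighbour in another core. Let $s:=k+1-|C^+|$ and let $c$ be the number of links at $C^+$. Each $w\in C^+\sm C$ lies in $k-O(\gamma)n\ge q$ plain pieces, and we promise it to all $q$ routes.

Let $D$ be the set of the other exceptional vertices for which $C$ is heavy. For $w\in D$, let $p_w$ be the number of crossing pairs with a stub $wC$. If $S_w=C$, put $i_w:=1$ and $d_w:=d(w,C^+)$. Otherwise put $i_w:=0$ and $d_w:=d(w,C)$. Then $p_w\ge i_w$ and $h_i=|C^+|+\sum_{w\in D}i_w$. Allot to $w$ all non-crossing pieces belonging to $C$ which contain $w$, except that a pair of pieces containing two vertices of $D$ is shared between them. Counting the stubs $wC$ shows that $w$ is allotted $d_w-p_w+i_w$ pieces. Let $y_w$ be the minimum of this number and $q$. We show that
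\begin{equation}\label{eq:supply}
\sum_{w\in D}y_w\ge sq-\min\{c,q\}.
\end{equation}
Let $D_1:=\{w\in D:y_w<q\}$ and $j:=s-|D\sm D_1|$. We may assume that $j\ge1$. Each vertex of $C^+$ has at least $j$ neighbours outside $C^+\cup(D\sm D_1)$. Each of the corresponding edges is a link, or is counted by $d_w$ for some $w\in D_1$, or is the light edge of a crossing pair which is not counted by any $p_w$. Therefore
\[
\sum_{w\in D_1}y_w\ge j|C^+|-c-\Big(p-\sum_{w\in D}p_w\Big)-\sum_{w\in D_1}(p_w-i_w)\ge(j-1)|C^+|+q-c.
\]
If $j=1$, this gives \eqref{eq:supply}, as the left-hand side is also non-negative. If $j\ge2$, the right-hand side is at least $jq$, since $|C^+|\ge q+c$. So \eqref{eq:supply} holds.

Going cyclically through the $q$ routes, promise each $w\in D$ to the next $y_w$ routes. By \eqref{eq:supply}, every route is promised at least $s$ vertices of $D$, apart from at most $c$ routes which are promised $s-1$. Give each of these a special piece of a link at $C^+$. This ensures (i). If $y_w\le\gamma_1n/2$, then (ii) already holds for $w$. Otherwise, give the non-plain pieces allotted to $w$ to distinct routes which are promised $w$. This can be done greedily, since each vertex lies in $O(\gamma)n$ non-plain pieces belonging to $C$ and there are $O(\gamma)n$ initial pieces. This proves the claim.

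\medskip
Apply the claim to every small core, and then distribute the remaining non-plain pieces greedily, as for the crossing pairs. Next, use plain pieces to keep all promises.

For each $i$, more than $k+1$ routes have been located at $C_i$ and are neither reserved nor odd. Indeed, their number is at least $(1+\eps)k-\eps k/4-2\sqrt\gamma n$ if $r=1$, and at least $(1-\gamma)k+2\beta^2n-\eps k/4-2\sqrt\gamma n$ if $r>1$. Since $w$ lies in at most $k+1$ pieces, each remaining plain piece through $w$ can be given to a permitted route which does not contain $w$. Every route now has at most $2\sqrt\gamma n$ pieces.

Finally, for each $w$ and each of its heavy sides $S$ in turn, we specify the ends of the stubs $wS$. By Lemma~\ref{lem:matrix} with $t=\mu=2$, $b,c=O(\sqrt\gamma)n$ and $s\ge\gamma_1n$, we can do this so that every edge from $w$ to $S$ is used twice and no route repeats a vertex. The pieces now cover every edge of $G[W]$ outside the cores exactly twice.

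Order the pieces of each route as follows. An initial piece comes first, the crossing pieces appear in the order received, and each other piece is inserted at a time when the route is located at its core. There is a \emph{gap} between consecutive pieces, after the last piece, and before the first piece unless this is initial. An empty route is a single gap. Each gap is to be filled by a path in one core. The first gap lies in the home of the route and is called its \emph{main gap}. An end of a route is \emph{free} unless it is the start of an initial piece. The number of free ends in $C_i$ is $2|C_i|$ minus the number of vertices $u_e$ in $C_i$.

\step{3}{Parities}
We choose a side for each free end in a bipartite core, and a parity for each gap in a non-bipartite core. This determines the parities of all gaps. We require the following.
\begin{itemize}
\item[(P1)] The parities of the gaps and pieces of each route add up to that of its length.
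\item[(P2)] The number of free ends in each side $S$ is $2|S|$ minus the number of vertices $u_e$ in $S$.
\item[(P3)] Each core has an even number of odd gaps.
\end{itemize}
For a bipartite core, (P2) implies (P3), as each side then contains an even number of ends of gaps.

To \emph{flip} a free end is to change its side if its core is bipartite, and to change the parity of its gap otherwise. Every route has a free end, so we can achieve (P1). A route without an initial piece can be flipped at both ends, which preserves (P1) and exchanges two options $(S,S')$ and $(S^*,S'^*)$ for the sides of its ends. Group these routes according to their pair of options and according to whether they are reserved, odd or neither. In each group use both options equally often, up to one. Then (P2) holds up to an error of $O(\gamma)n$.

Root $\mathcal T$ at a non-bipartite core if there is one. Work from the leaves towards the root. At each core other than the root, obtain (P2) and (P3) by flipping $O(\gamma)n$ reserved routes between this core and its parent. If the root is not bipartite, then it satisfies (P2) trivially. It also satisfies (P3), since by (P1) the number of odd gaps in $W$ has the parity of $\sum_i2e(\Gamma_i)$.

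So suppose that $W$ is two-sided. Let $n_A$ and $n_B$ be the numbers of routes with both ends in $A$ and with both ends in $B$. Call the other routes \emph{mixed}. The root satisfies (P2) if and only if
\begin{equation}\label{eq:balance}
n_A-n_B=|A|-|B|.
\end{equation}
By (P1), a route is mixed if and only if its length plus its number of odd pieces is odd. So the number of mixed routes is even. Hence the error in \eqref{eq:balance} is even, and it is $O(\gamma)n$. If $k$ is even, we remove it by flipping empty reserved routes at the root.

If $k$ is odd, the reserved routes are mixed, so flipping them does not affect \eqref{eq:balance}. We therefore establish \eqref{eq:balance} before processing $\mathcal T$, by flipping $O(\gamma)n$ odd routes. This is possible if there are $2\sqrt\gamma n$ odd routes. Otherwise every odd piece lies on an odd route. Then no piece of type (b) is odd, since such pieces occur in larger numbers. So all edges inside $A$ or $B$ are light, and there are exactly $2e(G[A])+2e(G[B])$ odd routes. Let $c_A$ and $c_B$ be the numbers of links at $A$ and at $B$. Then
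\[
k(|A|-|B|)=c_A-c_B+2e(G[A])-2e(G[B]).
\]
The right-hand side has modulus less than $k$, so both sides are zero. The only routes which are not mixed are the odd and the special ones. The special routes contribute $c_B-c_A=2e(G[A])-2e(G[B])$ to $n_A-n_B$, and there are enough odd routes to cancel this. So in all cases we obtain (P1)--(P3).

\step{4}{The ends of the routes}
We now consider all blocks together. If $W$ is simple, we regard $W$ itself as a single side, opposite to itself. Its special routes start with $u_eu$, and all other ends are free. Put $s_W:=|W|-k-1\ge0$, and let $c_v$ be the number of links at $v$. Then $v$ has exactly $s_W+c_v$ non-neighbours in $W$. So for each link $e$ at $u\in W$ we can choose a non-neighbour $u_e'\in W$ of $u$, distinct for distinct links at $u$. In this step we treat $u_e'$ as a vertex of the special route of $e$, so that it is not chosen as its free end.

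By Lemma~\ref{lem:matrix} and (P2), we can place the free ends at vertices of their sides so that every vertex of $G$ is an end twice and no route repeats a vertex. This determines the associated graph $\mathcal A$ which we will obtain after splicing. Choose the placement so that $\mathcal A$ has as few cycles as possible.

Then each side $S$ lies in a single cycle of $\mathcal A$. Otherwise some cycle contains at least one but at most half of the vertices of $S$. Take a free end at one of these vertices. For all but $O(\sqrt\gamma)n$ free ends in $S$, exchanging the two positions repeats no vertex in either route. Every vertex of $S$ carries a free end, so we can make such an exchange with an end on another cycle. This merges two cycles, a contradiction. Moreover, every vertex which lies in no side is adjacent in $\mathcal A$ to a vertex which does.

We claim that for each block $W$, either all its sides lie in one cycle, or $k$ is even, $G[W]$ is bipartite, and its sides lie in two cycles according to their class. This is clear if $W$ is simple. Otherwise, both options still occur among the reserved routes of each edge of $\mathcal T$. So if two opposite sides lie in one cycle, then all sides of $W$ do. This is the case if some core is not bipartite. It is also the case if $W$ is two-sided and $k$ is odd, because of the empty reserved routes. If $W$ is two-sided and $k$ is even, then the sides in $A$ lie in one cycle, and so do those in $B$. An odd route is mixed and joins these two cycles. If there is no odd route, then there is no odd piece, so $A,B$ is a bipartition of $G[W]$. This proves the assertion.

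Now let $G$ be connected, and consider a link $e=uv$. If the block of $u$ meets two cycles, then the special route starting with $u_eu$ has odd length, so its free end is in the class of $u$ while $u_e$ is not. Splicing joins $u_e$ to the free end of the special route starting with $v_ev$, and vice versa. Hence if one block lies in a single cycle, then so do all blocks, and $\mathcal A$ is a cycle. Otherwise all blocks meet the same two cycles. Colour each vertex by the cycle which contains the sides of its class. Then $u$ has the colour of $v_e$, which differs from that of $v$. So $G$ is bipartite and $k$ is even. Thus (ii) will follow once all gaps are filled.

\step{5}{Completing a simple block}
Let $H$ be $2G[W]$ with one copy of each edge $u_eu$ removed. A special route gives a demand of length $k-2$ from $u$ to its free end, with $F_x=\{u_e,u_e'\}$. Any other route gives a demand of length $k$ between its ends, with $F_x=\emptyset$. This family fits $H$, is $O(\gamma)$-sparse and has a clean subfamily of size $|W|/3$. In \eqref{eq:tmu} we have $t_x=s_W$ for all $x$, and
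\[
\mu_v=s_W+c_v-|\{e:u'_e=v\}|.
\]
This is non-negative, since each non-neighbour of $v$ chooses $v$ at most once. It equals $s_W$ for all but $2\gamma n$ vertices. So Theorem~\ref{thm:clique} applies, with $\sqrt\eps$ and $1/3$ in place of $\gamma$ and $\beta$. We are in case (a) if $s_W=0$, and in case (b) with $\mu=s_W$ otherwise.

\step{6}{Completing the other blocks}
Give each gap other than a main gap the least length which is at least $2/\nu$ and has the chosen parity. In each route with a crossing piece, lengthen one gap outside its home. Lengthen it by $2\lceil\gamma_2n\rceil$ if the route is reserved, and by $2\lceil\gamma_1n\rceil$ otherwise. The main gap receives the remaining length of its route, which has the right parity by (P1).

Equally many reserved routes enter and leave each core. So the gap lengths in $C_i$ sum to $h_ik\pm O(\gamma_1)n^2=2e(\Gamma_i)\pm O(\gamma_1)n^2$. The differences from $2e(\Gamma_i)$ are even by (P3), and they sum to zero. We remove them by working along $\mathcal T$, moving even amounts of length between the two gaps of reserved routes. Spreading this evenly changes each such gap by $O(\gamma_1)n$. Now the gap lengths in $C_i$ sum to exactly $2e(\Gamma_i)$, and every main gap has length between $k-3\gamma_2n$ and $k$.

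In each small core, take $\beta^2n$ gaps of reserved routes with another home. Each has length at least $\gamma_2n$. Going cyclically through the core, assign $\beta\gamma_2n$ vertices to each of these gaps, omitting its own ends. Subdivide the gap at these vertices into parts of length at least $2/\nu$. Then each vertex of the core lies on at least $2\beta^4\gamma_2n$ routes with another home.

Use Lemma~\ref{lem:link} in each $\Gamma_i$ to fill all gaps except the main ones, avoiding the vertices already on the route concerned. Let $H_i$ consist of the unused edges of $2\Gamma_i$, so that $\delta(H_i)\ge2k-O(\sqrt{\gamma_2})n$. Each route $x$ with home $C_i$ gives a demand. Its main gap runs from $b_x$ to $a_x$ and has length $m_x$, and $F_x$ is the set of its other vertices in $C_i$. This family fits $H_i$, is $O(\sqrt{\gamma_2})$-sparse and has admissible lengths. The reserved routes have $F_x=\emptyset$, and no vertex is $b_x$ for more than two of them. So at least half of them form a clean subfamily. If $C_i$ is not small, the family is realisable by Theorem~\ref{thm:sparse}.

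Suppose finally that $C_i$ is small. Then $t_x$ is $|C_i|$ minus the number of vertices which the completed route is to have in $C_i$. If $x$ has a crossing piece, then it has at least $\gamma_1n$ vertices outside $C_i$, so $t_x\ge0$. Otherwise $t_x\ge0$ by the claim in Step~2. Each $v\in C_i$ has degree $2k$ in $2G[W]$ and is an end twice, so \eqref{eq:tmu} gives
\[
\mu_v=h_i-(k+1)+|\{\text{routes which contain $v$ and have another home}\}|.
\]
Let $\mu:=\max\{|C_i|-k,0\}+\beta^4\gamma_2n$. Then $\mu_v\ge\mu$ for all $v$, and $t_x+|F_x|=|C_i|-m_x-1\le\mu/\beta^5$ for all $x$. So the family is realisable by Theorem~\ref{thm:clique}(b), with $\sqrt\eps$ and $\beta^5$ in place of $\gamma$ and $\beta$.

Thus every block has a PPDC of the required form, with the ends chosen in Step~4. Splicing gives a regular PPDC of $G$ whose associated graph is $\mathcal A$.
\end{proof}

\end{document}
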